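\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\s}{\mathbf{s}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\Erl}{\mathsf{Erlang}}
\newcommand{\Pig}{\mathsf{Pigou}}

\title{Optimal Coordination Mechanisms for Congestion Games,\\
With and Without Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{coordination mechanism} increases the latencies of a congestion game in order to improve its equilibria, and the added delay counts toward the social cost. Such mechanisms are known to reduce the \emph{Price of Anarchy (PoA)} on parallel links. In general games, a prediction of the demand is known to improve the \emph{best} equilibrium. We determine how far the \emph{worst} equilibrium can be improved.

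In \emph{atomic} games, a large improvement needs no prediction. We characterize the optimal PoA under unknown demand for every class of latency functions. For affine latencies it is $(23-\sqrt{17})/8\approx2.36$, down from $5/2$. For polynomials of degree $d$ it is $B_{d+1}\cdot2^{(1-\ln2+o(1))d/\ln d}$, where $B_{d+1}$ is the Bell number. This is smaller than the classical PoA by a factor of $\eu^{(1+o(1))d}$. If the loads of the resources are predicted, the optimal guarantee for every class is given by \emph{Erlang's loss formula}, and equals $\Theta(\sqrt d\,B_{d+1})$ for polynomials. We also determine the asymptotic trade-off between consistency and robustness. A single family of mechanisms achieves these bounds.

In \emph{non-atomic} games, no improvement is possible. In multi-commodity networks, no mechanism with finite robustness beats the classical PoA, even when its prediction of the demand is exact.
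\end{abstract}

\section{Introduction}

The \emph{Price of Anarchy} (PoA)~\cite{KP99} compares the worst equilibrium of a game with the social optimum, and for congestion games it is known exactly. In non-atomic games it is the \emph{Pigou bound} of the latency class, which is $4/3$ for affine latencies and $\Theta(d/\ln d)$ for polynomials of degree $d$~\cite{RT02,Rou03,CSS04}. In atomic games it is $5/2$ for affine latencies~\cite{AAE05,CK05} and $(d/\ln d)^d\,\eu^{o(d)}$ for polynomials~\cite{ADGMS11}, and the smoothness framework determines it for every class~\cite{Rou15}. Much less is known about how far a designer can lower these values without using money.

\textbf{Coordination Mechanisms.}
A coordination mechanism~\cite{CKN09} may slow resources down. The equilibria of the slowed game are then compared with the optimum of the original game. Christodoulou, Mehlhorn and Pyrga~\cite{CMP14} showed that this can help even when the demand is chosen afterwards by an adversary. Their result is for non-atomic traffic on parallel links with affine latencies.

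Christodoulou, Christoforidis, Sgouritsa and Vlachos gave the mechanism a prediction of the demand. On parallel links, they make every equilibrium optimal when the prediction is accurate, and keep the loss bounded when it is not~\cite{CCSV26a}. In general congestion games, they make \emph{one} equilibrium close to optimal~\cite{CCSV26b}. Their bounds on the worst equilibrium, however, are never below the original PoA. They also prove that making all equilibria \emph{exactly} optimal is incompatible with finite robustness. This leaves the basic question open:
\begin{quote}
\emph{Can a coordination mechanism reduce the PoA of general congestion games? If so, by how much, and how much of the gain requires a prediction?}
\end{quote}

\subsection{Contributions}

All our guarantees concern the worst equilibrium. As in~\cite{CCSV26b}, \emph{PoA-Consistency} is the guarantee under an accurate prediction, and \emph{PoA-Robustness} is the guarantee under an arbitrary demand. We consider predictions of the whole demand, as in~\cite{CCSV26b}, and the weaker prediction of one load per resource. Table~\ref{tbl:results} summarizes the results.

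\begin{table}[ht]
\centering\small
\begin{tabular}{lccc}
\toprule
& Atomic, affine & Atomic, degree $d\to\infty$ & Non-atomic\\
\midrule
No mechanism (known) & $5/2$ & $B_{d+1}\cdot\eu^{(1+o(1))d}$ & Pigou bound\\[3pt]
No prediction & $2.3596\ldots$ & $B_{d+1}\cdot2^{(1-\ln2+o(1))d/\ln d}$ & Pigou bound\\[3pt]
Load prediction & $2.3596\ldots$ & $B_{d+1}\cdot\Theta(\sqrt d)$ & --\\[3pt]
Demand prediction & in $[2,\,2.3596\ldots]$ & in $[B_{d+1},\,B_{d+1}\cdot O(\sqrt d)]$ & Pigou bound\\
\bottomrule
\end{tabular}
\caption{The best guarantee for the worst equilibrium, over mechanisms with finite robustness. In the last two rows the prediction is accurate.}
\label{tbl:results}
\end{table}

\subsubsection{Positive Results}

\textbf{Unknown demand.}
We introduce a mechanism for atomic games, called \textsc{Ladder}. Without a prediction, it modifies each latency function by looking at that function alone, and it has optimal PoA-Robustness for every class of latencies (Theorem~\ref{thm:robust}). For polynomials it reduces the PoA by a factor exponential in $d$. To our knowledge, this is the first mechanism that improves the PoA of general congestion games under unknown demand while paying for its own delays. For affine latencies $ax+b$, it is optimal to change a single value: a player who is alone on a resource waits about $1.44a+b$ instead of $a+b$ (Corollary~\ref{cor:affine}).

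\textbf{Predictions.}
With a load prediction, \textsc{Ladder} has optimal PoA-Consistency for every class, and this value has a closed form in terms of Erlang's loss formula (Theorem~\ref{thm:erlang}). For affine latencies, the prediction gives no improvement. For high degrees it gives a superpolynomial one, at a price that we determine in Theorem~\ref{thm:tradeoff}. To leading order in the exponents, each factor of $2$ gained in consistency costs a factor of $d$ in robustness. Along the whole trade-off, the robustness remains exponentially better than the original PoA.

\subsubsection{Impossibility Results}

\textbf{Atomic games.}
Our lower bounds hold for pure equilibria and for all deterministic mechanisms. These may see the whole set of resources, treat identical resources differently, and use non-monotone latencies. We also show that predicting the whole demand gains at most a further factor of $O(\sqrt d)$ over predicting loads (Proposition~\ref{prop:bell}). We do not close this last gap. The atomic lower bounds use general strategy sets, and we do not claim them for networks.

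\textbf{Non-atomic games.}
Finite robustness is known to exclude PoA-Consistency $1$~\cite{CCSV26b}. We show that it excludes \emph{every} value below the original PoA (Theorem~\ref{thm:nonatomic}). The instance is a multi-commodity network built from a directed ring and one shared edge. Hence, for the worst equilibrium of general non-atomic games, it is optimal to leave the latencies unchanged.

\subsubsection{Techniques}

\textbf{Design of coordination mechanisms.}
The mechanisms of~\cite{CMP14,CCSV26a,CCSV26b} penalize loads above a threshold. In the tight instances here, the gain comes instead from slowing down \emph{lightly} loaded resources. \textsc{Ladder} fixes the latency one load at a time, always at the largest value that the smoothness inequalities allow. A higher latency at one load relaxes the inequalities for the next, so this greedy choice is never a mistake.

\textbf{Analysis.}
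For the atomic lower bounds, we give the mechanism many copies of each resource and assign players to them at random. Only the average modified latency then matters, and a separation argument shows that this average satisfies the inequalities defining \textsc{Ladder}. For the non-atomic lower bound, we add commodities of negligible demand. They allow us to push any chosen number of edges just past the jumps of their modified latencies, without pulling any other edge back from its jump.

\subsection{Further Related Work}

\paragraph{Taxes in atomic games.}
The closest line of work studies \emph{refundable} taxes, which do not count toward the social cost. If the whole game is known, such taxes achieve a PoA of $B_{d+1}$~\cite{CKK10,BV19}. Paccagnan and Gairing~\cite{PG24} extended this to other latency classes, and showed that approximating the optimum within a smaller factor is NP-hard. Paccagnan, Chandan, Ferguson and Marden~\cite{PCFM21} characterized the optimal \emph{local} refundable taxes by a linear program; see also~\cite{RS20}. The idea of solving smoothness inequalities by a recursion on the load comes from these works. In our setting the modified latency also appears in the objective, so it cannot be rescaled for free. Our analysis also gives the growth rate of the optimal local refundable taxes (Remark~\ref{rem:taxes}). Non-refundable taxes that do not depend on the load were studied in~\cite{CDR06,CKK10}.

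\paragraph{Inefficiency of equilibria.}
Turning a failed smoothness inequality into a game with two strategies per player follows Roughgarden~\cite{Rou15}; see also the primal-dual method of Bil\`o~\cite{Bil18}. The gadget in Proposition~\ref{prop:bell} is in the spirit of the partition systems of~\cite{Fei98,PG24}. Correa, Schulz and Stier-Moses~\cite{CSS04} observed that saturated edges can sustain bad equilibria in capacitated networks. In Theorem~\ref{thm:nonatomic}, the network has to be fixed before the designer chooses where the jumps are.

\paragraph{Learning-augmented framework.}
See~\cite{MV22} for an overview. A load prediction recommends an outcome rather than describing the input, like the output advice of~\cite{CSV24}.

\section{Model and Notation}

\paragraph{Atomic congestion games.}
An \emph{instance} is a finite set $E$ of resources with latencies $\ell_e\in\cL$, where $\cL$ is a class of positive, nondecreasing functions on the positive integers. We write $\cP_d$ for the nonzero polynomials of degree at most $d\ge1$ with nonnegative coefficients. A \emph{demand} is a finite set of players, each with a set of strategies $\mathcal S_i\subseteq2^E$. In a profile $\s$, the load $x_e(\s)$ is the number of players using $e$, and player $i$ pays $\sum_{e\in s_i}\ell_e(x_e(\s))$.

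The cost of a load vector $x$ is $C(x)=\sum_ex_e\ell_e(x_e)$. We write $C(\s)=C(x(\s))$ and $C_{opt}=\min_\s C(\s)$. An expression $xf(x)$ is always read as $0$ at $x=0$. An \emph{equilibrium} is a pure Nash equilibrium, i.e., a local minimum of the potential $\sum_e\sum_{j=1}^{x_e(\s)}\ell_e(j)$~\cite{Ros73}.

\paragraph{Learning-augmented coordination mechanisms.}
A mechanism receives an instance and possibly a prediction, but not the demand. It deterministically outputs finite latencies $\hat\ell_e\ge\ell_e$. We write $\hat C$ for the social cost under $\hat\ell$. The mechanism is \emph{$\rho$-PoA-robust} if $\hat C(\s)\le\rho\,C_{opt}$ for every instance, prediction and demand, and every equilibrium $\s$ of the modified game. We use two kinds of prediction.
\begin{itemize}
\item A \emph{demand prediction} is accurate if it equals the demand. The mechanism is \emph{$\alpha$-PoA-consistent} if every equilibrium then satisfies $\hat C(\s)\le\alpha\,C_{opt}$.
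\item A \emph{load prediction} $v\in\mathbb Z_{\ge0}^E$ is accurate if some profile has load at most $v_e$ on every $e$. The mechanism is \emph{$\alpha$-PoA-consistent} if every equilibrium then satisfies $\hat C(\s)\le\alpha\,C(v)$.
\end{itemize}
A mechanism for load predictions gives one for demand predictions with the same guarantees: let $v$ be the optimal loads of the predicted demand. As in~\cite{CCSV26b}, we do not restrict running time. In both models, a $\rho$-PoA-robust mechanism is $\rho$-PoA-consistent.

A demand may consist of $x$ players whose only strategy is $\{e\}$. So a $\rho$-PoA-robust mechanism satisfies
\begin{equation}\label{eq:bounded}
\ell_e(x)\le\hat\ell_e(x)\le\rho\,\ell_e(x)\qquad\text{for all }e\text{ and all }x>0.
\end{equation}
The same holds if the factor $\rho$ is required only of potential minimizers, as in the Robustness of~\cite{CCSV26b}, or only of the best equilibrium. \emph{Finite robustness} may be read in any of these senses.

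\paragraph{Non-atomic congestion games.}
The resources are now the edges of a directed graph, with continuous, nonnegative, nondecreasing latencies on $[0,\infty)$. A demand is a finite set of commodities, each with a source, a sink and a rate. As usual, modified latencies are nondecreasing and lower semicontinuous, and hence left-continuous. We use \emph{user equilibria}~\cite{BS94}: whenever $p,p'$ are paths of one commodity and $p$ carries flow,
\[
\sum_{e\in p\setminus p'}\hat\ell_e(x_e)\le\sum_{e\in p'\setminus p}\hat\ell_e(x_e+),
\]
where $x_e$ is the load and $\hat\ell_e(x+)$ is the limit from the right. Such equilibria exist, since any minimizer of $\sum_e\int_0^{x_e}\hat\ell_e$ is one. Robustness and consistency under demand predictions are defined as above. If $\cL$ contains the nonnegative constants, the PoA without a mechanism is~\cite{Rou03,CSS04}
\[
\Pig(\cL)=\sup\Big\{\frac{r\ell(r)}{x\ell(x)+(r-x)\ell(r)}:\ \ell\in\cL,\ 0\le x\le r,\ r\ell(r)>0\Big\}.
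\]

\section{Atomic Congestion Games}\label{sec:atomic}

We first define the two quantities that appear in our theorems. For $\ell\in\cL$, $\rho\ge1$ and $\mu\in[0,1)$, define $F_{\ell,\rho,\mu}=F$ by
\begin{equation}\label{eq:oblivious}
F(x+1)=\inf_{y\in\{1,2,\dots\}}\Big\{(1-\mu)\rho\,\ell(y)+\frac{\mu\,xF(x)}{y}\Big\},\qquad x=0,1,\dots,
\end{equation}
and let
\[
\Lambda(\cL)=\inf\{\rho:\ \text{there is }\mu\in[0,1)\text{ with }F_{\ell,\rho,\mu}\ge\ell\text{ for all }\ell\in\cL\},
\]
where $\inf\emptyset=\infty$. Next, let
\[
I_k(z)=\sum_{j=0}^k\frac{k!}{(k-j)!}\,z^j,\qquad\text{so that}\qquad I_0=1,\quad I_k(z)=1+kz\,I_{k-1}(z).
\]
Erlang's loss formula states that $1/I_k(1/a)$ is the blocking probability of $k$ servers under offered traffic $a$. Define
\[
\Erl(\cL)=\inf_{\mu\in[0,1)}\ \sup_{\ell\in\cL,\ v\ge1,\ k\ge0}\ \frac{\ell(k+1)}{(1-\mu)\,\ell(v)\,I_k(\mu/v)},
\]
where $v$ and $k$ are integers.

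\begin{theorem}\label{thm:robust}
For every class $\cL$, the infimum of the PoA-Robustness over all mechanisms, with or without predictions, is $\Lambda(\cL)$.
\end{theorem}

\begin{theorem}\label{thm:erlang}
For every class $\cL$, the infimum of the PoA-Consistency over all mechanisms with load predictions is $\Erl(\cL)$.
\end{theorem}

For affine latencies the two values coincide.

\begin{corollary}\label{cor:affine}
We have $\Lambda(\cP_1)=\Erl(\cP_1)=(23-\sqrt{17})/8$. This value is attained by changing each latency $ax+b$ only at load $1$, where it becomes $\frac{7-\sqrt{17}}2a+b$.
\end{corollary}

For high degrees they differ. The ratio $\beta$ of robustness to consistency then serves as a confidence parameter. Let $B_n$ be the number of partitions of an $n$-element set.

\begin{theorem}\label{thm:tradeoff}
Fix $\sigma\ge0$ and let $\beta=\eu^{\sigma d}$. Let $\alpha_d(\sigma)$ be the infimum of all $\alpha$ such that some mechanism with load predictions for $\cP_d$ is $\alpha$-PoA-consistent and $\beta\alpha$-PoA-robust. As $d\to\infty$,
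\[
\alpha_d(\sigma)=
\begin{cases}
B_{d+1}\cdot2^{(1-\ln2-\sigma+o(1))\,d/\ln d},&\sigma\le1-\ln2,\\
B_{d+1}\cdot\Theta(\sqrt d),&\sigma>1-\ln2.
\end{cases}
\]
Moreover, $\Lambda(\cP_d)=\alpha_d(0)$ and $\Erl(\cP_d)=\Theta(\sqrt d\,B_{d+1})$.
\end{theorem}

By~\cite{ADGMS11} and Lemma~\ref{lem:asym} in the appendix, the PoA without a mechanism is $B_{d+1}\eu^{(1+o(1))d}$. For example, $\sigma=1/3$ gives PoA-Consistency within a constant factor of $\Erl(\cP_d)$. Under an arbitrarily wrong prediction, the same mechanism still beats the original PoA by a factor of $\eu^{(2/3-o(1))d}$.

Section~\ref{sec:ladder} defines the mechanism and proves the upper bounds of Theorems~\ref{thm:robust} and~\ref{thm:erlang}. Sections~\ref{sec:affine} and~\ref{sec:poly} treat affine and polynomial latencies. The lower bounds are in Section~\ref{sec:lower}.

\subsection{The \textsc{Ladder} Mechanism}\label{sec:ladder}

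\begin{definition}[\textsc{Ladder}$(\alpha,\rho,\mu)$]
Let $1\le\alpha\le\rho\le\infty$, with $\alpha$ finite, and let $\mu\in[0,1)$. Consider a resource with latency $\ell$ and predicted load $v$. For integers $y\ge1$, set $\lambda_y=\alpha$ if $y=v$ and $\lambda_y=\rho$ otherwise. The modified latency is
\begin{equation}\label{eq:ladder}
\hat\ell(x+1)=\inf_{y\ge1}\Big\{(1-\mu)\lambda_y\,\ell(y)+\frac{\mu\,x\hat\ell(x)}{y}\Big\},\qquad x=0,1,\dots
\end{equation}
If $\rho=\infty$ and $v=0$, set $\hat\ell=\ell$ instead. The parameters are \emph{admissible} for $\cL$ if $\hat\ell\ge\ell$ for all $\ell\in\cL$ and $v\ge0$.
\end{definition}

\begin{lemma}\label{lem:ladder}
The latencies of \textsc{Ladder}$(\alpha,\rho,\mu)$ are nondecreasing. If the parameters are admissible, the mechanism is $\alpha$-PoA-consistent and $\rho$-PoA-robust. Both bounds also hold in expectation for coarse correlated equilibria.
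\end{lemma}

\begin{proof}
By~\eqref{eq:ladder}, $\hat\ell(x+1)$ is a fixed nondecreasing function of $x\hat\ell(x)$. So $x\hat\ell(x)\ge(x-1)\hat\ell(x-1)$ implies $\hat\ell(x+1)\ge\hat\ell(x)$, and monotonicity follows by induction from $x=1$.

Let $\s$ be an equilibrium with loads $x$, and let $\s^*$ be a profile with loads at most $y$. No player gains by moving to $s_i^*$. Summing over the players, and using monotonicity and then~\eqref{eq:ladder},
\[
\hat C(\s)\le\sum_ey_e\,\hat\ell_e(x_e+1)\le(1-\mu)\sum_{e:\,y_e\ge1}\lambda_{e,y_e}\,y_e\ell_e(y_e)+\mu\,\hat C(\s),
\]
where $\lambda_{e,y}$ is the coefficient $\lambda_y$ of resource $e$. If the prediction is accurate, we may take $y=v$, which gives $\hat C(\s)\le\alpha C(v)$. Taking $y$ to be the optimal loads gives $\hat C(\s)\le\rho\,C_{opt}$. For a coarse correlated equilibrium, the same inequalities hold in expectation.
\end{proof}

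\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:robust} and~\ref{thm:erlang}]
For $\alpha=\rho$, the mechanism ignores the prediction, and~\eqref{eq:ladder} is~\eqref{eq:oblivious}. This gives the upper bound $\Lambda(\cL)$. For $\rho=\infty$ and $v\ge1$, only $y=v$ matters, and the recursion for $I_k$ gives
\[
\hat\ell(k+1)=(1-\mu)\,\alpha\,\ell(v)\,I_k(\mu/v).
\]
Hence every $\alpha>\Erl(\cL)$ is admissible together with some $\mu$.
\end{proof}

\subsection{Warmup - Affine Latencies}\label{sec:affine}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Let $\mu=(\sqrt{17}-1)/8$ and $\gamma=(7-\sqrt{17})/2$. Then
\[
\gamma(1+\mu)=2,\qquad\gamma+4\mu=3,\qquad\frac{\gamma}{1-\mu}=\frac{23-\sqrt{17}}8.
\]

\noindent\textbf{Upper bound.}
Let $g(1)=\gamma$ and $g(x)=x$ for $x\ge2$. We check that
\[
y\,g(x+1)\le\gamma y^2+\mu\,xg(x)\qquad\text{for all integers }x\ge0,\ y\ge1.
\]
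This is clear for $x=0$. For $y=1$, it is an equality at $x=1$ and $x=2$. Beyond that, each step increases the left side by $1$ and the right side by at least $5\mu>1$. For $y\ge2$ and $x\ge1$, we have
\[
y(x+1)\le\mu x^2+\Big(\frac1{4\mu}+\frac12\Big)y^2\le\mu\,xg(x)+\gamma y^2.
\]
Since $\gamma\ge1$, the nondecreasing function $\hat\ell=ag+b$ satisfies $y\hat\ell(x+1)\le\gamma\,y\ell(y)+\mu\,x\hat\ell(x)$. The computation in Lemma~\ref{lem:ladder} gives PoA-Robustness $\gamma/(1-\mu)$. By Theorems~\ref{thm:robust} and~\ref{thm:erlang}, $\Erl(\cP_1)\le\Lambda(\cP_1)\le\gamma/(1-\mu)$.

\noindent\textbf{Lower bound.}
Taking $\ell(x)=x$, $v=1$ and $k\in\{1,2\}$ gives
\[
\Erl(\cP_1)\ge\inf_{u\in[0,1)}\max\Big\{\frac2{1-u^2},\ \frac3{1+u-2u^3}\Big\}.
\]
The first term is increasing. The second is decreasing on $[0,1/\sqrt6]$, which contains $\mu$. Both equal $(23-\sqrt{17})/8$ at $u=\mu$.
\end{proof}

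\subsection{Bounded-degree Polynomials}\label{sec:poly}

Throughout, let
\[
L=\frac d{\ln d},\qquad T=\max_{k\ge0}\frac{(k+1)^d}{k!},
\]
and let $\kappa$ attain the maximum. Given $\beta=\eu^{\sigma d}$, let $m$ be the largest integer with $m!\le\beta2^d$. Lemma~\ref{lem:asym} shows that
\begin{equation}\label{eq:asym}
\kappa\sim L,\qquad m\sim(\sigma+\ln2)L,\qquad T^{1/d}\sim L/\eu,\qquad LT=\Theta(\sqrt d\,B_{d+1}).
\end{equation}
We write $z_+=\max\{z,0\}$. We first simplify the Erlang bound.

\begin{lemma}\label{lem:erlangpoly}
For every $d\ge1$,
\[
\Erl(\cP_d)=\inf_{\mu\in[0,1)}\ \sup_{k\ge0}\ \frac{(k+1)^d}{(1-\mu)I_k(\mu)}\ \ge\ \frac{\kappa T}{\eu^2}.
\]
\end{lemma}

\begin{proof}
The displayed terms are those with $\ell(x)=x^d$ and $v=1$. Given any other $\ell,v,k$, let $k'=\lfloor k/v\rfloor$. Then $\ell(k+1)/\ell(v)\le(k'+1)^d$. Also $(k-i)/v\ge k'-i$ for all $i\ge0$, so $I_k(\mu/v)\ge I_{k'}(\mu)$, term by term. (This is the economy of scale in loss systems; cf.~\cite{SW81}.) The equality follows.

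For the inequality, take $k=\kappa$ and use $I_\kappa(\mu)\le\kappa!\,\mu^\kappa\eu^{1/\mu}$. If $\mu\ge1/2$, the bound follows from $(1-\mu)\mu^\kappa\le1/(\kappa+1)$. If $\mu<1/2$, it follows from $I_\kappa(\mu)\le I_\kappa(1/2)\le\eu^2\kappa!\,2^{-\kappa}$.
\end{proof}

For $d=2,3,4$, the formula evaluates to about $7.10$, $25.53$ and $102.13$. The original PoA values are $9.58$, $41.54$ and $267.64$.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:tradeoff}]
Fix $\epsilon\in(0,1/10)$ and set
\[
\mu=1-\frac1L,\qquad\gamma=4T\cdot2^{((1+\epsilon)L-m)_+},\qquad\alpha=L\gamma.
\]
We show that $(\alpha,\beta\alpha,\mu)$ is admissible for large $d$. By Lemma~\ref{lem:ladder} and~\eqref{eq:asym}, this suffices. For $\sigma\le1-\ln2$ we let $\epsilon\to0$, and for $\sigma>1-\ln2$ we choose $\epsilon$ so that the exponent in $\gamma$ vanishes.

Suppose that $\hat\ell(k+1)<\ell(k+1)$ for some $\ell\in\cP_d$ and some $v,k\ge0$. Scale $\ell$ so that $\ell(k+1)=(k+1)^d$. Then $\ell(y)\ge\min\{y,k+1\}^d$ for all $y$. Write $(1-\mu)\lambda_y=\gamma w_y$, where $w_y=1$ if $y=v$ and $w_y=\beta$ otherwise.

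By monotonicity, $\hat\ell(x+1)<(k+1)^d$ for all $x\le k$. Since $\gamma\ge T\ge1$, the infimum in~\eqref{eq:ladder} at each such $x$ is attained at some
\[
y_x<Y:=(k+1)/T^{1/d}.
\]
Unrolling the recursion from any step $j\le k$ gives
\begin{equation}\label{eq:unroll}
\hat\ell(k+1)\ge\gamma\,w_{y_j}\,y_j^d\prod_{x=j+1}^k\frac{\mu x}{y_x}.
\end{equation}
We derive the contradiction $\hat\ell(k+1)\ge(k+1)^d$ in two cases.

\smallskip\noindent\textbf{Case 1: $k=tL$ with $t\ge1+\epsilon$.}
Take $j=0$. Since $k!\ge(k/\eu)^k$ and $\mu k/(\eu Y)\sim L/\eu^2$, we get $\hat\ell(k+1)\ge T(L/8)^k$. Therefore
\[
\frac1d\ln\frac{\hat\ell(k+1)}{(k+1)^d}\ge(1-o(1))\,t-1-\ln t-o(1),
\]
where the $o(1)$ terms are uniform in $t$. The right side is positive for large $d$, because $(1+\ln t)/t$ is bounded away from $1$ on $[1+\epsilon,\infty)$.

\smallskip\noindent\textbf{Case 2: $k<(1+\epsilon)L$.}
For large $d$ we have $\mu^k\ge1/4$ and, since $1.1\eu<3$, also $Y<3$. So every $y_x$ is $1$ or $2$. It suffices to prove
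\begin{equation}\label{eq:goal}
\hat\ell(k+1)\ge\gamma\,\mu^k\,k!\,2^{-(k-m)_+},
\end{equation}
because the right side is at least $Tk!\ge(k+1)^d$.

Suppose first that $w_2=\beta$. If $y_j=1$ for all $j\le\min\{k,m\}$, then~\eqref{eq:unroll} with $j=0$ gives~\eqref{eq:goal}. Otherwise, apply~\eqref{eq:unroll} to the last $j\le\min\{k,m\}$ with $y_j=2$. The product is at least $\mu^k(k!/j!)\,2^{-(k-m)_+}$, and $w_22^d\ge m!\ge j!$. Again~\eqref{eq:goal} follows.

The remaining possibility is $v=2$ and $\sigma>0$. Then $w_1=\beta$, so $w_{y_0}y_0^d\ge\min\{\beta,2^d\}\ge2^k$ for large $d$. Now~\eqref{eq:unroll} with $j=0$ gives $\hat\ell(k+1)\ge\gamma\mu^kk!$, which implies~\eqref{eq:goal}.
\end{proof}

\section{Impossibility Results}\label{sec:lower}

Section~\ref{sec:avg} shows that an arbitrary atomic mechanism must satisfy smoothness inequalities on average. Sections~\ref{sec:lbrobust}--\ref{sec:lbtrade} use this to complete the proofs of Theorems~\ref{thm:robust}--\ref{thm:tradeoff}. Section~\ref{sec:demand} treats exact demand predictions, in both non-atomic and atomic games.

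\subsection{The Averaging Lemma}\label{sec:avg}

Fix a mechanism, an integer $K\ge1$, and a finite list of latencies $\ell_t$, whose indices we call \emph{types}. Suppose that for every large $N$ we have an instance and a prediction, with $N$ \emph{marked} resources of each type $t$, each of latency $\ell_t$. Suppose also that the modified latencies of the marked resources at loads $1,\dots,K+1$ are bounded independently of $N$. Along a subsequence, the average modified latency of the marked resources of each type $t$ converges to a function $f_t\ge\ell_t$ on $\{1,\dots,K+1\}$.

\begin{lemma}[Averaging Lemma]\label{lem:avg}
The functions $f_t$ have the following properties.
\begin{enumerate}
\item[(a)] If the mechanism is $\rho$-PoA-robust, there is $\nu\in[0,1]$ such that, for all $t$ and all $0\le x,y\le K$,
\[
y\,f_t(x+1)\le(1-\nu)\rho\,y\ell_t(y)+\nu\,xf_t(x).
\]
\item[(b)] Suppose that the marked resources of type $t$ have predicted load $v_t\le K$. Suppose that, whenever the prediction is accurate, every equilibrium costs at most $(Z+o(1))N$, where $Z<\sum_tv_t\ell_t(K)$. Then there is $\mu\in[0,1]$ such that
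\[
\sum_t\ \max_{0\le x\le K}\big\{v_tf_t(x+1)-\mu\,xf_t(x)\big\}\le(1-\mu)Z.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each $t$, let $(X_t,Y_t)$ be a random pair in $\{0,\dots,K\}^2$. Define
\[
A=\sum_t\Ex[X_tf_t(X_t)],\qquad P=\sum_t\Ex[Y_tf_t(X_t+1)],\qquad Q=\sum_t\Ex[Y_t\ell_t(Y_t)].
\]
We build a demand with $2K$ players, where player $i$ has two disjoint strategies $s_i$ and $s_i^*$. Independently for each marked resource $e$ of type $t$, draw a copy $(X,Y)$ of $(X_t,Y_t)$. Then draw two disjoint sets of players, of sizes $X$ and $Y$, uniformly at random. Put $e$ in $s_i$ for the players of the first set, and in $s_i^*$ for those of the second.

The cost of player $i$ in $\s$ is a sum of $O(N)$ independent bounded terms, with mean $\frac N{2K}(A+o(1))$. Her cost after deviating to $s_i^*$ is such a sum with mean $\frac N{2K}(P+o(1))$, and $C(\s^*)$ is such a sum with mean $NQ$. By Chebyshev's inequality, in some outcome all these sums are within $o(N)$ of their means. Hence, if $P>A$ and $N$ is large, $\s$ is an equilibrium of cost $(A+o(1))N$, while $C(\s^*)=(Q+o(1))N$.

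\smallskip\noindent\textbf{Part (a).}
Robustness rules out having both $P>A$ and $A>\rho Q$. As the distributions vary, the points $(P-A,\,A-\rho Q)$ form a convex set that misses the open positive quadrant. So there are $a,b\ge0$, not both zero, with
\[
a(P-A)+b(A-\rho Q)\le0
\]
for all distributions. Put a point mass at $(x,y)$ for one type and at $(0,0)$ for the others. The choice $(x,y)=(1,0)$ shows that $b\le a$, so $a>0$. The general choice gives the claim with $\nu=1-b/a$.

\smallskip\noindent\textbf{Part (b).}
Fix $Y_t=v_t$, so that $\s^*$ makes the prediction accurate. In the same way, there are $a,b\ge0$, not both zero, with $aP+(b-a)A\le bZ$ for all distributions of the $X_t$. When every $X_t$ equals $K$, both $P$ and $A$ exceed $Z$, which forces $b<a$. Set $\mu=1-b/a$, and take each $X_t$ to be a point mass at the maximizer.
\end{proof}

\subsection{PoA-Robustness}\label{sec:lbrobust}

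\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:robust}]
Let a mechanism be $\rho$-PoA-robust. Given $K$ and a finite subset of $\cL$, take $N$ resources for each latency in the subset, with an arbitrary prediction. By~\eqref{eq:bounded}, Lemma~\ref{lem:avg}(a) applies, and its functions satisfy $\ell_t\le f_t\le\rho\ell_t$. Thus every finite subsystem of the inequalities
\[
y\,f_\ell(x+1)\le(1-\nu)\rho\,y\ell(y)+\nu\,xf_\ell(x)\qquad(\ell\in\cL,\ x,y\ge0)
\]
has a solution $(\nu,f)$ in the compact space $[0,1]\times\prod_{\ell,x}[\ell(x),\rho\ell(x)]$. Each inequality defines a closed set, so the whole system has a solution.

The case $(x,y)=(0,1)$ shows that $\nu<1$. By induction on $x$, we have $f_\ell\le F_{\ell,\rho,\nu}$. Hence $F_{\ell,\rho,\nu}\ge\ell$ for all $\ell\in\cL$, and so $\rho\ge\Lambda(\cL)$.
\end{proof}

\subsection{PoA-Consistency}\label{sec:lbcons}

Two further steps are needed here. The proportions of the types enter the benchmark $C(v)$, so we must fix them before seeing the modified latencies. Also, without robustness we cannot use~\eqref{eq:bounded}.

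For the first step we use a theorem of Harel~\cite{Har90}: the throughput of an Erlang loss system is jointly concave in the arrival and service rates. In particular, the lost traffic $\varphi_k(a)=a/I_k(1/a)$ is convex in $a>0$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:erlang}]
Suppose that a mechanism is $\alpha$-PoA-consistent, and that $\alpha'=(1+\epsilon)\alpha<\Erl(\cL)$ for some $\epsilon>0$.

\begin{claim}\label{cl:mix}
There is a finite list of triples $(\ell_t,v_t,k_t)$, with $v_t\ge1$ and repetitions allowed, such that for $c=\sum_tv_t\ell_t(v_t)$,
\[
\sum_t\frac{v_t\,\ell_t(k_t+1)}{I_{k_t}(\mu/v_t)}>(1-\mu)\,\alpha'c\qquad\text{for all }\mu\in[0,1].
\]
\end{claim}

\begin{proof}
The case $\mu=1$ is trivial. Otherwise let $z=1/(1-\mu)\in[1,\infty)$, and let $h_t(z)$ be the term of the triple $t=(\ell,v,k)$ in the definition of $\Erl(\cL)$. For $z>1$,
\[
h_t(z)=\frac{\ell(k+1)}{v\ell(v)}\,(z-1)\,\varphi_k\Big(\frac{vz}{z-1}\Big).
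\]
This is the perspective of a convex function, restricted to a line. So $h_t$ is convex, and by continuity it is convex on $[1,\infty)$. Moreover, $h_t(z)\to\infty$ as $z\to\infty$.

For every $z$, some $h_t(z)$ exceeds $\alpha'$. One triple serves for all large $z$, so by compactness finitely many triples serve for all $z$. Choose $z_0$ so that each of their functions exceeds $\alpha'$ on $[z_0,\infty)$. The minimax theorem on $[1,z_0]$ gives a probability vector $p$ with $\sum_tp_th_t(z)>\alpha'$ for all $z\ge1$. After a small perturbation, $p_t$ is proportional to $n_tv_t\ell_t(v_t)$ for positive integers $n_t$. Listing each triple $n_t$ times proves the claim.
\end{proof}

Let $K$ exceed all $v_t$ and $k_t$. The $N$-th instance has $\lceil(1+\epsilon)N\rceil$ resources of each type $t$, with latency $\ell_t$ and predicted load $v_t$. Under an accurate prediction, every equilibrium costs at most $(\alpha'c+o(1))N$.

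\begin{claim}\label{cl:heavy}
There is a constant $W$ such that, for all large $N$, at most $\epsilon N$ resources have $\hat\ell_e(j)>W$ for some $j\le K+1$.
\end{claim}

\begin{proof}
Let $W_j=(2K+2)^jW_0$ and $W=W_{K+1}$, where $W_0$ is a large constant. The \emph{level} of $e$ is the least $j\in\{1,\dots,K+1\}$ with $\hat\ell_e(j)>W_j$, if there is one. Suppose that more than $\epsilon N$ resources have a level. Then some level $j$ has at least $(2j+1)q$ resources, where $q=\lfloor\epsilon N/((K+1)(2K+3))\rfloor$. Let $U_0$ consist of the $q$ of them with the smallest $\hat\ell_e(j)$. Let $U_1,\dots,U_j$ be disjoint sets of $2q$ others.

Take $j$ players, with strategies $s_i^*=U_i$ and $s_i=\bigcup_{0\le i'\le j,\,i'\ne i}U_{i'}$. The profile $\s^*$ makes the prediction accurate. In $\s$, the load is $j$ on $U_0$ and $j-1$ on the other sets. Let $H=\sum_{e\in U_0}\hat\ell_e(j)$. Each player pays at most $H+2q(j-1)W_{j-1}$, and would pay at least $H+qW_j$ after deviating. So $\s$ is an equilibrium, of cost at least $qW_0$. For large $W_0$, this contradicts consistency.
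\end{proof}

By Claim~\ref{cl:heavy}, we can mark $N$ resources of each type whose modified latencies at loads up to $K+1$ are at most $W$. Claim~\ref{cl:mix} at $\mu=0$ shows that $Z=\alpha'c$ is less than $\sum_tv_t\ell_t(K)$. So Lemma~\ref{lem:avg}(b) gives $\mu\in[0,1]$ and numbers $g_t$ with
\[
\sum_tg_t\le(1-\mu)\alpha'c\qquad\text{and}\qquad v_tf_t(x+1)\le g_t+\mu\,xf_t(x)\quad(0\le x\le K).
\]
By induction, $v_tf_t(x+1)\le g_tI_x(\mu/v_t)$. Since $f_t\ge\ell_t$, we obtain $g_t\ge v_t\ell_t(k_t+1)/I_{k_t}(\mu/v_t)$. Summing over $t$ contradicts Claim~\ref{cl:mix}.
\end{proof}

\subsection{Consistency - Robustness Trade-off}\label{sec:lbtrade}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:tradeoff}]
Theorem~\ref{thm:robust} gives $\alpha_d(0)=\Lambda(\cP_d)$. Theorem~\ref{thm:erlang}, Lemma~\ref{lem:erlangpoly} and~\eqref{eq:asym} give
\[
\alpha_d(\sigma)\ge\Erl(\cP_d)=\Omega(\sqrt d\,B_{d+1}).
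\]
Together with the upper bound, this settles the case $\sigma>1-\ln2$ and the order of $\Erl(\cP_d)$.

Now let $\sigma\le1-\ln2$, and let a mechanism be $\alpha$-PoA-consistent and $\beta\alpha$-PoA-robust. Take $N$ resources with latency $x^d$ and predicted load $1$, and let $K>\max\{\kappa,m,\alpha\}$. Both parts of Lemma~\ref{lem:avg} apply to the same function $f\ge x^d$. Part (b), and part (a) with $y=2$, give
\begin{equation}\label{eq:two}
f(x+1)\le\alpha+xf(x),\qquad f(x+1)\le\alpha\beta2^d+\frac x2f(x)\qquad(0\le x\le K).
\end{equation}
The first inequality gives $f(k+1)\le\alpha I_k(1)\le\eu\,\alpha\,k!$. For $x\ge m$, let $u_x=x!\,2^{m-x}$. For $x>m$, the second inequality gives
\[
\frac{f(x+1)}{u_x}\le\frac{f(x)}{u_{x-1}}+\alpha\,\frac{\beta2^d}{u_x}.
\]
We have $u_{m+1}>\beta2^d/2$, and for large $d$ the sequence $u_x$ at least doubles at each step. So the last terms sum to at most $4\alpha$. As $\eu+4<7$, we conclude that
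\[
(k+1)^d\le f(k+1)\le7\alpha\,k!\,2^{-(k-m)_+}\qquad(0\le k\le K).
\]
Taking $k=\kappa$ gives $\alpha\ge T\,2^{(\kappa-m)_+}/7$. The bound follows from~\eqref{eq:asym}, since factors polynomial in $d$ are $2^{o(L)}$.
\end{proof}

\begin{remark}\label{rem:taxes}
The optimal PoA $\lambda$ of local \emph{refundable} taxes for $\cP_d$ is also $B_{d+1}2^{(1-\ln2+o(1))d/\ln d}$. The upper bound holds because \textsc{Ladder} without predictions is local and $C\le\hat C$. For the lower bound, the linear program of~\cite[Theorem~1]{PCFM21} for $n$ players gives, after scaling, a function $f$ with
\[
yf(x+1)+x^{d+1}\le\lambda y^{d+1}+xf(x)\qquad(1\le x+y\le n).
\]
For large $n$, the cases $y=0,1,2$ give $f\ge x^d$ and~\eqref{eq:two}, with $\alpha=\lambda$ and $\beta=1$. Thus local taxes lose a superpolynomial factor against global ones, although the loss is at most about $10\%$ for $d\le6$~\cite{PCFM21}.
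\end{remark}

\subsection{Exact Demand Predictions}\label{sec:demand}

\paragraph{Non-atomic games.}
We now fix the whole game in advance. We show that, for any modification with finite robustness, some equilibrium is essentially as costly as in Pigou's example.

\begin{theorem}\label{thm:nonatomic}
Let $\cL$ be a class of latencies that contains the nonnegative constants. In multi-commodity non-atomic routing games, every mechanism with demand predictions and finite robustness has PoA-Consistency at least $\Pig(\cL)$.
\end{theorem}

\begin{proof}
Let $\rho$ be the robustness. Fix $\ell\in\cL$ and $0<\eta<r$ with $\ell(r)>0$. Let $w=\rho\,\ell(2r)$, and let $N$ be large.

\smallskip\noindent\textbf{The network.}
A directed ring consists of edges $e_i=(u_i,u_i')$ with latency $\ell$ and edges $(u_i',u_{i+1})$, for $i=1,\dots,N$, with indices modulo $N$. A separate edge $h=(a,b)$ has constant latency $N\ell(r)$. There are commodities $j=0,\dots,N$, each with its own source $s_j$ and sink $t_j$, and with edges $(s_j,a)$ and $(b,t_j)$.
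\begin{itemize}
\item Commodity $0$ has rate $r$, and edges $(s_0,u_1)$ and $(u_N',t_0)$.
\item Commodity $j\ge1$ has rate $\eta/N$, an edge $(s_j,u_{j+1})$ with constant latency $w$, and an edge $(u_{j-1}',t_j)$.
\end{itemize}
All unspecified latencies are zero, and the prediction equals this demand. Each commodity has exactly two paths, which are edge-disjoint. One goes through $h$. The other is its \emph{ring path}, which contains all the $e_i$ if $j=0$, and all but $e_j$ if $j\ge1$.

Every edge is the only path between its endpoints, so a wrong prediction could force any load onto it. Hence~\eqref{eq:bounded} holds, and zero latencies remain zero. Write $f_i=\hat\ell_{e_i}$, and note that $f_i\le w$ on $[0,2r]$. For $y\in[0,r]$, let
\[
A(y)=\sum_{i=1}^Nf_i(y),\qquad H(y)=\hat\ell_h(r+\eta-y)\ge N\ell(r).
\]
The function $A$ is nondecreasing and left-continuous, and $H$ is nonincreasing and right-continuous. We find an equilibrium in which each unit of commodity $0$ pays at least
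\begin{equation}\label{eq:target}
\min\{N\ell(r-\eta),\ N\ell(r)-(\rho+1)w\}.
\end{equation}

\smallskip\noindent\textbf{Case 1: $A(r)<H(r)$.}
Take any equilibrium, and let $y$ be the total flow on ring paths. If $y<r$, some of commodity $0$ uses $h$ and pays $H(y)\ge H(r)$. Entering the ring would cost at most $A(y+)\le A(r)$, a contradiction. So $y\ge r$, and commodity $0$ sends at least $r-\eta$ through the ring. Both of its paths then cost at least $N\ell(r-\eta)$.

\smallskip\noindent\textbf{Case 2: $A(r)\ge H(r)$.}
Let $y=\inf\{z\in[0,r]:A(z)\ge H(z)\}$. One-sided continuity gives $A(y+)\ge H(y)$ and, if $y>0$, also $A(y)\le\hat\ell_h((r+\eta-y)+)$.

\begin{claim}\label{cl:stay}
If every $e_i$ has load at least $y$, and $h$ has load at most $r+\eta-y$, then no user of $h$ gains by deviating.
\end{claim}

\begin{proof}
Such a user pays at most $H(y)$. Entering the ring costs at least $A(y+)$ for commodity $0$. For commodity $j\ge1$, it costs at least $w+A(y+)-f_j(y+)\ge A(y+)$.
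\end{proof}

Consequently, the flow that sends $y$ units of commodity $0$ through the ring, and everything else through $h$, is an equilibrium. Let $D=N\ell(r)-\rho w$. If $y=0$ or $A(y)\ge D$, this equilibrium satisfies~\eqref{eq:target}.

Otherwise $y>0$ and $A(y)<D\le A(y+)$. The sums
\[
P_k=\sum_{i\le k}f_i(y+)+\sum_{i>k}f_i(y)\qquad(0\le k\le N)
\]
increase from $A(y)$ to $A(y+)$ in steps of at most $w$. Choose $k<N$ with $D-w\le P_k<D$. For small $\delta>0$, let each commodity $j>k$ send $\delta$ through the ring, and let commodity $0$ send $y-(N-k-1)\delta$. All other flow uses $h$.

The load of $e_i$ is now $y+\delta$ for $i\le k$. It is exactly $y$ for $i>k$, because commodity $i$ skips $e_i$. The load of $h$ is $r+\eta-y-\delta$. By Claim~\ref{cl:stay}, the users of $h$ do not gain by deviating. As $\delta\to0$, each user of the ring pays at most $\rho w+P_k+o(1)<N\ell(r)$, so these users do not gain either. The flow is therefore an equilibrium. Commodity $0$ pays at least $P_k\ge D-w$ on both of its paths, which gives~\eqref{eq:target}.

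\smallskip\noindent\textbf{The ratio.}
For any $x\in[0,r]$, sending $x$ units of commodity $0$ through the ring and everything else through $h$ shows that
\[
C_{opt}\le N\big(x\ell(x)+(r+\eta-x)\ell(r)\big).
\]
Our equilibrium costs at least $r$ times~\eqref{eq:target}. Letting $N\to\infty$ and then $\eta\to0$, the PoA-Consistency is at least $r\ell(r)/(x\ell(x)+(r-x)\ell(r))$. Taking the supremum completes the proof.
\end{proof}

\paragraph{Atomic games.}
We close with a supporting bound, which shows that load predictions capture most of the value of demand predictions. For mixed equilibria and affine latencies, the value $B_2=2$ appears in~\cite{CKK10}.

\begin{proposition}\label{prop:bell}
Every mechanism for $\cP_d$ with demand predictions and finite robustness has PoA-Consistency at least $B_{d+1}$.
\end{proposition}

\begin{proof}
Fix $q>d$, let $\Omega$ be the family of $q$-subsets of $\{1,\dots,q^2\}$, and let $n$ be large. The resources are the pairs $(b,\omega)\in\{1,\dots,n\}\times\Omega$, each with latency $x^d/|\Omega|$. \emph{Block} $b$ is $\{b\}\times\Omega$, and its $j$-th \emph{cell} is $\{(b,\omega):j\in\omega\}$. A \emph{spread} strategy is a union of $q$ cells from distinct blocks. There are $n$ players, and player $i$ may choose block $i$ or any spread strategy. Thus $C_{opt}\le n$.

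Let $\s$ minimize the modified potential among profiles of spread strategies, and let $m_b$ players meet block $b$. The average load in that block is $m_b/q$, so the potential is at least $(m_b/q)^2/2$. By~\eqref{eq:bounded}, a profile with all $m_b=q$ has potential at most $\rho nq^{d+1}$. Hence $m_b\le n/2$ for all $b$ when $n$ is large.

Join each player $i$ to those of the $n$ strategies in $\s$ that avoid block $i$. This bipartite graph has minimum degree at least $n/2$, so it has a perfect matching. Reassigning the strategies changes no load. We may therefore assume that $s_i$ avoids block $i$ for every $i$.

Then $\s$ is an equilibrium. Indeed, no spread strategy is an improvement. Let $p_i$ be the cost for player $i$ of moving to block $i$. Each resource of that block lies in $q$ of its $q^2$ cells, so some cell can be entered at cost at most $p_i/q$. She could exchange any of her $q$ cells for that one. So each of them costs at most $p_i/q$, and she pays at most $p_i$.

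It remains to bound the cost. Let $X_b$ be the load of a uniformly random resource in block $b$, and write $z^{\underline k}=z(z-1)\cdots(z-k+1)$. Counting ordered $k$-tuples of players gives $\Ex[X_b^{\underline k}]\ge m_b^{\underline k}\,q^{\underline k}/q^{2k}$ for $k\le q$. The function $z^{\underline k}$ is convex on the nonnegative integers, and the $m_b$ have average $q$. With $S(d+1,k)$ denoting the Stirling numbers of the second kind,
\[
\hat C(\s)\ge\sum_b\Ex[X_b^{d+1}]\ge n\sum_{k=1}^{d+1}S(d+1,k)\Big(\frac{q^{\underline k}}{q^k}\Big)^2.
\]
The last sum tends to $B_{d+1}$ as $q\to\infty$.
\end{proof}

\appendix

\section{Arithmetic Lemmas}

\begin{lemma}\label{lem:asym}
Let $L=d/\ln d$ and $T_k=(k+1)^d/k!$, and let $T=T_\kappa$ be the largest term. As $d\to\infty$:
\begin{enumerate}
\item[(1)] for fixed $c>0$, the largest integer $x$ with $x!\le\eu^{cd}$ is $(c+o(1))L$;
\item[(2)] $\kappa\sim L$ and $T^{1/d}\sim L/\eu$;
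\item[(3)] $B_{d+1}=\Theta(TL/\sqrt d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\sim tL$ for a fixed $t>0$, Stirling's formula gives $\ln x!=(t+o(1))d$. This proves (1).

The difference $\Delta_k=\ln T_k-\ln T_{k-1}=d\ln(1+1/k)-\ln k$ is decreasing in $k$. For $k\sim tL$ it equals $(1/t-1+o(1))\ln d$, so it changes sign at $\kappa\sim L$. Then $\ln T=d\ln L-d+o(d)$, which proves (2).

For (3), Dobi\'nski's formula gives $B_{d+1}=\eu^{-1}\sum_{k\ge0}T_k$. For $k\in[L/2,2L]$,
\[
\Delta_k-\Delta_{k+1}=-d\ln\Big(1-\frac1{(k+1)^2}\Big)+\ln\Big(1+\frac1k\Big)=\Theta(d/L^2).
\]
Since $\Delta_\kappa\ge0\ge\Delta_{\kappa+1}$, it follows that $T_{\kappa+j}=T\exp(-\Theta(j^2d/L^2))$ for $2\le|j|\le L/3$. Beyond this range, monotonicity of $\Delta_k$ shows that each step away from $\kappa$ shrinks the terms by a factor of $\exp(\Omega(d/L))\ge2$. As $L/\sqrt d\to\infty$, the sum is $\Theta(TL/\sqrt d)$.
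\end{proof}

\end{document}
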